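\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sd}{\operatorname{Sd}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ev}{\operatorname{ev}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Hochster formula for arbitrary colorings]{A Hochster formula for arbitrary colorings\\ and the Adams--Reiner conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
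\keywords{Hochster formula, face ring, simplicial poset, barycentric subdivision, universal parameters, modular representation}
\subjclass[2020]{13F55, 13D02, 13A50, 05E45}

\begin{abstract}
We extend the colorful Hochster formula of Adams and Reiner from proper vertex-colorings of simplicial complexes to arbitrary vertex-colorings of simplicial posets. The case of one color is their conjecture on resolving a face ring over its universal parameters, which is thereby proved for every field and every group of symmetries. The formula comes from a module isomorphism between the face ring and that of a subdivision. We also determine exactly when such an isomorphism can be equivariant, settling a question of Murai. The only obstruction is a symmetry acting as a $p$-cycle on a monochromatic $p$-dimensional face, in characteristic $p$.
\end{abstract}

\maketitle

\section{Introduction}

We study the face ring $\kk[\Delta]$ of a finite simplicial poset $\Delta$, over a field $\kk$, as a module over parameters that come from a coloring of its vertices. The first part of the paper finds its Betti numbers. The second decides how much of the answer is compatible with symmetries.

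\subsection{Part 1. Resolutions}
Adams and Reiner \cite[Thm.~3.3]{AR} generalized Hochster's formula \cite{Hochster} to any \emph{proper} coloring of a simplicial complex. Their parameters are the sums of the variables in each color class, and their formula gives $\Tor$ as the cohomology of color-selected subcomplexes.

They also considered the \emph{universal parameters} $\Theta=(\theta_1,\dots,\theta_d)$, where $d=\dim\Delta+1$ and $\theta_j$ is the sum of the generators of $\kk[\Delta]$ indexed by faces with $j$ vertices. Writing $\Sd\Delta$ for the barycentric subdivision, they conjectured \cite[Conj.~6.1]{AR} that
\begin{equation}\label{eq:AR}
\bigl[\Tor_m^{\kk[\Theta]}(\kk[\Delta],\kk)_j\bigr]
=\sum_{\substack{S\subseteq[d]:\\ \sum_{s\in S}s=j}}
\bigl[\tilde H^{\#S-m-1}((\Sd\Delta)|_S,\kk)\bigr]
\end{equation}
in the Grothendieck ring of any group $G$ of automorphisms of $\Delta$. They proved this for Cohen--Macaulay $\Delta$, and sketched proofs for graphs and for the inequality $\le$ between dimensions. Recently Adams-Jessmore, Griffin and Ryan \cite[Thm.~D]{AGR} proved the equality of dimensions for simplicial complexes with at most two minimal nonfaces, and recorded the general case as open.

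Our first result, Theorem~\ref{thm:hochster}, is a Hochster formula for an \emph{arbitrary} coloring $\kappa$ of an arbitrary simplicial poset. The parameters restrict on each face to the elementary symmetric functions of its color classes. The cohomology is taken in a subdivision $\Sd_\kappa\Delta$, in which the monochromatic faces are subdivided barycentrically. Proper colorings give back the theorem of Adams and Reiner, and the constant coloring gives \eqref{eq:AR}. Thus their conjecture holds in full.

\subsection{Part 2. Equivariant isomorphisms}
Murai asked whether $\kk[\Delta]$ and $\kk[\Sd\Delta]$ are isomorphic as graded modules over their common parameter ring, and whether they are so equivariantly \cite[\S6]{AR}. Blum-Smith and Marques \cite{BSM} constructed an equivariant isomorphism when $\Delta$ is Cohen--Macaulay and $\#G$ is invertible in $\kk$. They also showed that there is none in characteristic $2$ for a simplex of dimension at least $2$ with its full symmetry group.

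Theorem~\ref{thm:iso} answers both of Murai's questions, for all colorings. For one color it says that the two modules are always isomorphic, and that
\begin{quote}
a $G$-equivariant isomorphism exists if and only if either $\kk$ has characteristic $0$, or $\kk$ has characteristic $p>0$ and no element of $G$ stabilizes a face with $p+1$ vertices while acting on them as a $p$-cycle.
\end{quote}
Finally, Proposition~\ref{prop:tor} shows that in each positive characteristic, \eqref{eq:AR} can fail to come from an isomorphism of representations. This answers another question from \cite[\S6]{AR}.

\medskip
Section~\ref{sec:setup} sets up face rings, colorings and the subdivision $\Sd_\kappa\Delta$. Section~\ref{sec:formula} states the two theorems and proves the Hochster formula in the Grothendieck ring, and with it the conjecture, by a short induction over faces. Section~\ref{sec:modular} builds equivariant isomorphisms when the characteristic divides $\#G$. Section~\ref{sec:obstruction} shows that the criterion above is necessary, and Section~\ref{sec:tor} treats $\Tor$ as a representation.

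\section{Face ring review and set-up}\label{sec:setup}

Throughout, $\kk$ is a field of characteristic $p\ge0$, and $[n]:=\{1,\dots,n\}$. Maps of graded modules preserve degree unless we say otherwise.

\subsection{Face rings}
A \emph{simplicial poset} $\Delta$ is a finite poset with least element $\varnothing$ in which each interval $\overline F:=[\varnothing,F]$ is Boolean. We identify it with its regular cell complex and call its elements \emph{faces}. Write $V(F)$ for the vertex set of $F$, and $\#F$ for its size. A \emph{subcomplex} is a nonempty order ideal.

Stanley's \emph{face ring} $\kk[\Delta]$ has generators $y_F$, with $y_\varnothing=1$, and relations
\[
y_Fy_{F'}=y_{F\wedge F'}\sum_{F''}y_{F''}.
\]
Here $F''$ runs over the minimal upper bounds of $F,F'$, and the right side is $0$ if there are none. For a simplicial complex this is the Stanley--Reisner ring. By \cite[\S3]{Stanley}, the \emph{standard monomials} $y_{F_1}\cdots y_{F_\ell}$ with $\varnothing<F_1\le\dots\le F_\ell$ form a $\kk$-basis. We call $F_\ell$ the \emph{top face} of this monomial; the top face of $1$ is $\varnothing$.

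For a subcomplex $\Delta'$, \emph{restriction} is the ring surjection $\kk[\Delta]\to\kk[\Delta']$ that keeps the standard monomials with top face in $\Delta'$ and kills the others. The ring $\kk[\overline F]$ is the polynomial ring on the variables $x_v:=y_v$ for $v\in V(F)$. Its standard monomials are the ordinary monomials, and the top face of one is its support. Comparing coefficients of standard monomials gives the following well-known fact; cf.\ \cite{Yuzvinsky}.

\begin{lem}\label{lem:glue}
If $\Delta$ is a union of subcomplexes $\Delta_i$, then restriction identifies $\kk[\Delta]$ with the set of families $f_i\in\kk[\Delta_i]$ such that $f_i$ and $f_j$ agree on $\Delta_i\cap\Delta_j$ for all $i,j$.
\end{lem}

\subsection{Vertex-colorings and subdivisions}
A \emph{coloring} is any map $\kappa$ from the vertices of $\Delta$ to $[r]$. It is \emph{proper} if it is injective on each face. Let $F_c$ be the subface of $F$ spanned by its vertices of color $c$, and call $F$ \emph{monochromatic} if $F=F_c$ for some $c$. Fix integers $d_c$ with $\#F_c\le d_c$ for all $F$, and put
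\[
D:=\{(c,j): c\in[r],\ 1\le j\le d_c\}.
\]

\begin{defn}
The faces of $\Sd_\kappa\Delta$ are the pairs $(F,\mathcal C)$, where $F\in\Delta$ and $\mathcal C$ is a set of nonempty monochromatic subfaces of $F$ such that
\begin{itemize}
\item any two members of $\mathcal C$ of the same color are comparable, and
\item every vertex of $F$ lies in some member of $\mathcal C$.
\end{itemize}
Set $(F',\mathcal C')\le(F,\mathcal C)$ if $F'\le F$ and $\mathcal C'\subseteq\mathcal C$.
\end{defn}

The faces below $(F,\mathcal C)$ correspond to the subsets of $\mathcal C$, so $\Sd_\kappa\Delta$ is a simplicial poset. Its vertices correspond to the nonempty monochromatic faces of $\Delta$. Assigning $(c,j)$ to a face of color $c$ with $j$ vertices is a \emph{proper} coloring of $\Sd_\kappa\Delta$ by $D$. For $S\subseteq D$, the subcomplex $(\Sd_\kappa\Delta)|_S$ consists of the faces with all their colors in $S$.

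If $\kappa$ is proper then $\Sd_\kappa\Delta=\Delta$, and if $r=1$ then $\Sd_\kappa\Delta=\Sd\Delta$. In general $\Sd_\kappa\overline F$ is the join of the complexes $\Sd\overline{F_c}$, so
\begin{equation}\label{eq:tensor}
\kk[\overline F]=\bigotimes_{c}\kk[\overline{F_c}],
\qquad
\kk[\Sd_\kappa\overline F]=\bigotimes_{c}\kk[\Sd\overline{F_c}].
\end{equation}
The intersection of $\overline F$ and $\overline{F'}$ is the union of the $\overline{F''}$ with $F''\le F,F'$, and the same holds after subdividing. Hence Lemma~\ref{lem:glue} gives
\begin{equation}\label{eq:limit}
\kk[\Delta]=\varprojlim_{F\in\Delta}\kk[\overline F],
\qquad
\kk[\Sd_\kappa\Delta]=\varprojlim_{F\in\Delta}\kk[\Sd_\kappa\overline F].
\end{equation}

\subsection{Parameters}
Let $A:=\kk[z_{c,j}:(c,j)\in D]$. Let $z_{c,j}$ act on $\kk[\Delta]$ as multiplication by
\[
\theta_{c,j}:=\sum_{F:\ F=F_c,\ \#F=j}y_F,
\]
and on $\kk[\Sd_\kappa\Delta]$ as multiplication by the sum $\gamma_{c,j}$ of the variables of all vertices of color $(c,j)$. All restriction maps are then $A$-linear. In \eqref{eq:tensor}, the variable $z_{c,j}$ acts through the $c$-th factor only. On $\kk[\overline F]$ it acts as the elementary symmetric function $e_j(x_v:v\in V(F_c))$.

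Give $\kk[\Delta]$ the $\N^r$-grading with $\deg y_F=(\#F_1,\dots,\#F_r)$, where $F_c$ is as above. Both $A$ and $\kk[\Sd_\kappa\Delta]$ are $\N^D$-graded by color. We coarsen this to an $\N^r$-grading by giving the color $(c,j)$ degree $j\epsilon_c$, where $\epsilon_c$ is a standard basis vector. For $S\subseteq D$, put $\wt(S):=\sum_{(c,j)\in S}j\epsilon_c$.

\begin{example}\label{ex:running}
Let $\Delta$ be the boundary of a triangle, with vertices $u,v$ of color $1$ and $w$ of color $2$. Then $\kk[\Delta]=\kk[x_u,x_v,x_w]/(x_ux_vx_w)$, with parameters
\[
\theta_{1,1}=x_u+x_v,\qquad\theta_{1,2}=x_ux_v,\qquad\theta_{2,1}=x_w.
\]
The complex $\Sd_\kappa\Delta$ is a $4$-cycle with vertices $u,uv,v,w$, colored $(1,1),(1,2),(1,1),(2,1)$.
\end{example}

\subsection{Symmetries}
Let $G$ be a group of color-preserving automorphisms of $\Delta$. It acts $A$-linearly on $\kk[\Delta]$ and $\kk[\Sd_\kappa\Delta]$. Write $[U]$ for the class of a finite-dimensional $\kk G$-module $U$ in the Grothendieck ring $R_\kk(G)$.

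\begin{defn}
Call $G$ \emph{tame} if $p=0$, or if $p>0$ and there is no pair $(g,F)$ in which $F$ is a monochromatic face with $p+1$ vertices, $g\in G$ stabilizes $F$, and $g$ permutes $V(F)$ as a $p$-cycle (thus fixing one vertex).
\end{defn}

For instance, $G$ is tame if $\#G\in\kk^\times$, if $\kappa$ is proper, or if $\dim\Delta<p$.

\subsection{Proper colorings}
The next result is \cite[Thm.~3.3]{AR} for simplicial complexes. We need it for simplicial posets, so we include the Koszul complex argument, in the form familiar from squarefree modules \cite{Yanagawa}.

\begin{prop}\label{prop:proper}
Let $\Lambda=\Sd_\kappa\Delta$ and $\mathbf a\in\N^D$. Then $\Tor^A_m(\kk[\Lambda],\kk)_{\mathbf a}=0$ unless $\mathbf a$ is the indicator vector of some $S\subseteq D$. In that case it is isomorphic to $\tilde H^{\#S-m-1}(\Lambda|_S,\kk)$ as a $\kk G$-module.
\end{prop}

\begin{proof}
For $S'\subseteq D$, let $C(S')$ be the space of $\kk$-valued functions on the faces of $\Lambda$ with color set exactly $S'$. If $\mathbf a$ has support $S'$, each such face is the top face of exactly one standard monomial of degree $\mathbf a$. So $\kk[\Lambda]_{\mathbf a}=C(S')$. On a face having a vertex of color $i\in D$, the element $\gamma_i$ restricts to the variable of that vertex. Hence multiplication by $\gamma_i$ is the identity of $C(S')$ if $i\in S'$. Otherwise it is the map $C(S')\to C(S'\cup\{i\})$ given by pulling back along deletion of the vertex of color $i$.

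Now compute $\Tor$ from the Koszul complex on the $\gamma_i$. If some $a_i\ge2$, its part of degree $\mathbf a$ is the mapping cone of an isomorphism, namely multiplication by $\gamma_i$, and so is exact. If $\mathbf a$ is the indicator vector of $S$, its $m$-th term is the sum of the $C(S')$ with $S'\subseteq S$ and $\#S'=\#S-m$. Order $D$, and orient all cells by this order. After rescaling $C(S')$ by $\prod_{i\in S'}(-1)^{\#\{s\in S:\,s<i\}}$, the Koszul differential becomes the coboundary of the augmented cellular cochain complex of $\Lambda|_S$. All these identifications commute with $G$.
\end{proof}

\section{A Hochster formula for arbitrary colorings}\label{sec:formula}

In both theorems, $\Delta$ is any simplicial poset, $\kappa$ is any coloring, and $G$ is any group of color-preserving automorphisms.

\begin{thm}\label{thm:hochster}
For all $m\ge0$ and $\bb\in\N^r$, one has in $R_\kk(G)$
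\[
\bigl[\Tor^A_m(\kk[\Delta],\kk)_\bb\bigr]
=\sum_{\substack{S\subseteq D:\\ \wt(S)=\bb}}
\bigl[\tilde H^{\#S-m-1}((\Sd_\kappa\Delta)|_S,\kk)\bigr].
\]
If $G$ is tame, then $\Tor^A_m(\kk[\Delta],\kk)_\bb$ is isomorphic as a $\kk G$-module to the direct sum of these cohomology groups.
\end{thm}

\begin{thm}\label{thm:iso}
If $G$ is tame, there is a $G$-equivariant isomorphism of $\N^r$-graded $A$-modules
\[
\kk[\Delta]\cong\kk[\Sd_\kappa\Delta].
\]
If $G$ is not tame, there is no $G$-equivariant $A$-module isomorphism between them, graded or not.
\end{thm}

\begin{remark}
For proper $\kappa$ and all $d_c=1$, Theorem~\ref{thm:hochster} contains \cite[Thm.~3.3]{AR}. For $r=1$ and $d_1=\dim\Delta+1$ it is the conjecture \eqref{eq:AR}. The trivial group is tame, so the two modules in Theorem~\ref{thm:iso} always have isomorphic minimal free resolutions.
\end{remark}

\begin{example}
In Example~\ref{ex:running}, four sets $S$ give nonzero cohomology, each of dimension one:
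\[
\begin{array}{c|c|c|c}
S&(\Sd_\kappa\Delta)|_S&m&\wt(S)\\\hline
\varnothing&\{\varnothing\}&0&(0,0)\\
\{(1,1)\}&\text{two points}&0&(1,0)\\
\{(1,2),(2,1)\}&\text{two points}&1&(2,1)\\
D&\text{a circle}&1&(3,1)
\end{array}
\]
This agrees with the fact that $\kk[\Delta]$ is free over $A/(z_{1,2}z_{2,1})$, with basis $1,x_u$.
\end{example}

The isomorphism will be built one face at a time, in the way that one proves uniqueness of minimal extension sheaves on fans \cite{BBFK,BL}. Each step is a lifting problem on a single simplex, for which we fix notation.

Let $n\ge1$ and $B:=\kk[z_1,\dots,z_n]$, with $\deg z_j=j$. Let $\Sigma$ be the complex of chains of nonempty subsets of $[n]$, and let $\Sigma'$ be obtained from it by deleting the cone vertex $[n]$. Consider the graded $B$-modules
\[
M:=\kk[x_1,\dots,x_n],\qquad N:=\kk[\Sigma],\qquad M':=M/z_nM,\qquad N':=N/z_nN.
\]
Here $z_j$ acts on $M$ as $e_j(x_1,\dots,x_n)$, and on $N$ as the sum of the variables of the $j$-subsets. It is classical that $M$ is a free $B$-module. Since $z_n$ acts as $x_1\cdots x_n$ on $M$, and as the cone variable on $N$, it is a nonzerodivisor on both. Moreover $M'$ is the face ring of the boundary of the simplex, and $N'=\kk[\Sigma']$ is that of the subdivided boundary.

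\begin{defn}
A subgroup $H$ of the symmetric group $\mathfrak S_n$ has the \emph{lifting property} if every $H$-equivariant $B$-linear map $\psi:M'\to N'$ is induced by an $H$-equivariant $B$-linear map $\varphi:M\to N$.
\end{defn}

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[(a)] If $\psi$ is bijective, then so is any $B$-linear lift $\varphi$.
\item[(b)] The trivial group has the lifting property.
\item[(c)] If $H_0\le H$ has the lifting property and $[H:H_0]\in\kk^\times$, then $H$ has it too.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), the map $\varphi$ sends the exact sequence $0\to M_{i-n}\xrightarrow{z_n}M_i\to M'_i\to0$ to its counterpart for $N$. Use the five lemma and induction on $i$. Part (b) holds because $M$ is free over $B$ and $N\to N'$ is onto. For (c), if $\varphi$ is an $H_0$-equivariant lift of an $H$-equivariant $\psi$, then $[H:H_0]^{-1}\sum_{h\in H/H_0}h\varphi h^{-1}$ is an $H$-equivariant lift.
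\end{proof}

For a face $F$, let $G_F$ be its stabilizer, and let $H_F$ be the group of permutations of $V(F)$ induced by $G_F$.

\begin{prop}\label{prop:reduction}
If $H_F$ has the lifting property for every nonempty monochromatic face $F$, then there is a $G$-equivariant isomorphism $\kk[\Delta]\cong\kk[\Sd_\kappa\Delta]$ of $\N^r$-graded $A$-modules. In particular, there is one when $\#G\in\kk^\times$.
\end{prop}

\begin{proof}
We construct graded $A$-module isomorphisms $\varphi_F:\kk[\overline F]\to\kk[\Sd_\kappa\overline F]$ that commute with restriction to subfaces and satisfy
\begin{equation}\label{eq:transport}
\varphi_{gF}=g\varphi_Fg^{-1}\qquad\text{for }g\in G.
\end{equation}
By \eqref{eq:limit}, these assemble into the desired isomorphism.

First treat monochromatic faces, by induction on $n=\#F$, starting from the identity $\varphi_\varnothing$ of $\kk$. Let $F$ have color $c$, and number its vertices. Then $\kk[\overline F]=M$ and $\kk[\Sd_\kappa\overline F]=N$, where $z_{c,j}$ acts as $z_j$ for $j\le n$, and all other variables of $A$ act as zero. Apply \eqref{eq:limit} to the subcomplex $\overline F\setminus\{F\}$. The maps $\varphi_{F'}$ with $F'<F$ assemble into a $B$-module isomorphism $\psi:M'\to N'$, which is $H_F$-equivariant by \eqref{eq:transport}. Let $\varphi_F$ be an $H_F$-equivariant lift of $\psi$. It commutes with restrictions because it lifts $\psi$, and it is bijective by Lemma~\ref{lem:basic}(a).

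Make this choice for one face in each $G$-orbit, and define the remaining maps by \eqref{eq:transport}. They are well defined because $\varphi_F$ commutes with $G_F$. They commute with restrictions because \eqref{eq:transport} already holds for smaller faces.

For a general face, put $\varphi_F:=\bigotimes_c\varphi_{F_c}$, using \eqref{eq:tensor}. The required properties are inherited from the factors. The last assertion follows from Lemma~\ref{lem:basic}(b),(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hochster}]
A $G$-equivariant isomorphism of graded $A$-modules induces $\kk G$-isomorphisms on $\Tor$. By Proposition~\ref{prop:proper}, the second assertion therefore follows from the first assertion of Theorem~\ref{thm:iso}. Proposition~\ref{prop:reduction} has established this when $\#G\in\kk^\times$, and Section~\ref{sec:modular} does so for all tame $G$.

The equality in $R_\kk(G)$ needs only the case already established, which includes $p=0$. For $p>0$, a class in $R_\kk(G)$ is determined by its Brauer character \cite[\S14.6, \S18.2]{Serre}, and hence by its restrictions to the cyclic subgroups of order prime to $p$. The two sides agree on each such subgroup, by Propositions~\ref{prop:reduction} and~\ref{prop:proper}.
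\end{proof}

\begin{remark}
For trivial $G$, the proof of Proposition~\ref{prop:reduction} does not use that $\kk$ is a field, since $M$ is free over $B$ with any coefficients. So the non-equivariant isomorphism exists over $\Z$.
\end{remark}

\section{Lifting in the modular case}\label{sec:modular}

In this section $p>0$. The sufficiency of tameness rests on the following statement.

\begin{prop}\label{prop:free}
A $p$-subgroup $P\le\mathfrak S_n$ that acts freely on $[n]$ has the lifting property.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:iso} for tame $G$, assuming Proposition~\ref{prop:free}]
Let $F$ be a nonempty monochromatic face, and let $P$ be a Sylow $p$-subgroup of $H_F$. Suppose that $P$ does not act freely on $V(F)$. Then some $g\in G_F$ induces a permutation of order $p$ with a fixed vertex. That vertex and one of the $p$-cycles span a $g$-stable subface of $F$, contradicting tameness. So $P$ acts freely, and $H_F$ has the lifting property by Proposition~\ref{prop:free} and Lemma~\ref{lem:basic}(c). Now apply Proposition~\ref{prop:reduction}.
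\end{proof}

Averaging is not available for $P$. In its place we use the next lemma, a case of the standard vanishing behind maximal Cohen--Macaulay approximations \cite{AB}.

\begin{lem}\label{lem:mcm}
Let $R$ be a positively graded polynomial ring over $\kk$, and let $W$ be a finite group. Let $X$ be a finitely generated graded $R[W]$-module that is free over $R$. Let $0\to K\to Y\to Z\to0$ be an exact sequence of graded $R[W]$-modules in which each $K_i$ is a projective $\kk W$-module. Then every $R[W]$-linear map $X\to Z$ lifts to an $R[W]$-linear map $X\to Y$.
\end{lem}

\begin{proof}
Since $X$ is $R$-free, the spaces of degree-preserving maps form an exact sequence of $\kk W$-modules
\[
0\to\Hom_R(X,K)_0\to\Hom_R(X,Y)_0\to\Hom_R(X,Z)_0\to0.
\]
Filter $X$ by the submodules generated in degrees at most $i$. This finite filtration is $W$-stable and splits over $R$. Its quotients are $R\otimes_\kk U_i$, for $\kk W$-modules $U_i$ concentrated in degree $i$. So $\Hom_R(X,K)_0$ is an iterated extension of the projective modules $U_i^*\otimes_\kk K_i$. It is therefore projective, hence injective, over $\kk W$. The sequence splits, and stays exact on taking $W$-invariants.
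\end{proof}

The idea for Proposition~\ref{prop:free} is to map $M$ to $M'[t]$ by translating all the variables by $t$, and to carry $\psi$ along. It then remains to map $N'[t]$ back to $N$. This last problem involves only the subdivision, whose fixed subcomplexes are easy to describe.

\begin{proof}[Proof of Proposition~\ref{prop:free}]
Let $\psi:M'\to N'$ be $B$-linear and $P$-equivariant.

\medskip\noindent{\sf Step 1. Translation.}
Let $E:=\kk[w_1,\dots,w_{n-1},t]$, with $\deg w_j=j$ and $\deg t=1$. Define a graded ring map $\alpha:B\to E$ by the following identity in $E[T]$:
\begin{equation}\label{eq:alpha}
T^n+\sum_{j=1}^n\alpha(z_j)T^{n-j}=(T+t)^n+\sum_{j=1}^{n-1}w_j(T+t)^{n-j}.
\end{equation}
Let $L$ be a $B$-module killed by $z_n$. Then $L[t]:=L\otimes_\kk\kk[t]$ is an $E$-module, with $w_j$ acting on $L$ as $z_j$. \emph{We always regard $L[t]$ as a $B$-module through $\alpha$.} Modulo $t$, one has $\alpha(z_j)=w_j$ for $j<n$ and $\alpha(z_n)=0$. So evaluation at $t=0$ is a $B$-linear map $\ev:L[t]\to L$.

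Let $\tau:M\to M'[t]$ be the ring map $x_i\mapsto x_i+t$. It is $P$-equivariant, where $P$ fixes $t$, and $\ev\circ\tau$ is the quotient map $M\to M'$. Since $e_n=0$ in $M'$, it sends $\prod_i(T+x_i)$ to
\[
\prod_i(T+t+x_i)=(T+t)^n+\sum_{j=1}^{n-1}e_j(x)(T+t)^{n-j}.
\]
Comparing with \eqref{eq:alpha} shows that $\tau$ is $B$-linear. The map $\psi[t]:M'[t]\to N'[t]$ is $E$-linear, so it too is $B$-linear.

It now suffices to find a $P$-equivariant $B$-linear map
\begin{equation}\label{eq:rho}
\rho:N'[t]\to N\quad\text{whose composite with $N\to N'$ is $\ev$.}
\end{equation}
Indeed, $\varphi:=\rho\circ\psi[t]\circ\tau$ followed by $N\to N'$ is then $\ev\circ\psi[t]\circ\tau=\psi\circ\ev\circ\tau$. Thus $\varphi$ lifts $\psi$.

\medskip\noindent{\sf Step 2. Fixed subcomplexes.}
Let $Q\le P$ have order $q$. All its orbits on $[n]$ have size $q$, a power of $p$. Let $\Sigma_Q\subseteq\Sigma$ consist of the chains of $Q$-stable subsets, and put
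\[
\Sigma'_Q:=\Sigma_Q\cap\Sigma',\qquad X_Q:=\kk[\Sigma'_Q][t].
\]
Stable subsets have size divisible by $q$. So the face ring of any subcomplex of $\Sigma_Q$ is a module over
\[
B_q:=B/(z_j:q\nmid j)=\kk[z_q,z_{2q},\dots,z_n],
\]
and $X_Q$ is a module over $E_q:=E/(w_j:q\nmid j)=\kk[w_q,\dots,w_{n-q},t]$. We claim that
\begin{equation}\label{eq:claim}
X_Q\text{ is a finitely generated free $B_q$-module.}
\end{equation}

The complex $\Sigma'_Q$ is the subdivided boundary of the simplex whose $\ell=n/q$ vertices are the $Q$-orbits. By Proposition~\ref{prop:reduction} for the trivial group, $\kk[\Sigma'_Q]$ is isomorphic, up to rescaling degrees, to $\kk[x_1,\dots,x_\ell]/(e_\ell)$ with $z_{iq}$ acting as $e_i$. The latter is free of finite rank over $\kk[e_1,\dots,e_{\ell-1}]$. So $X_Q$ is free of finite rank over $E_q$.

Over $E_q$, the right side of \eqref{eq:alpha} is a polynomial in $(T+t)^q=T^q+t^q$. Hence $\alpha(z_j)$ vanishes in $E_q$ whenever $q\nmid j$, and $\alpha$ induces a map $B_q\to E_q$. Both are polynomial rings in $\ell$ variables. Modulo all the $\alpha(z_j)$, replacing $T$ by $T-t$ in \eqref{eq:alpha} gives
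\[
(T-t)^n=T^n+\sum_{j=1}^{n-1}w_jT^{n-j}.
\]
So in this quotient $t^n=0$, and each $w_j$ is a scalar multiple of $t^j$. Thus $\alpha(z_q),\dots,\alpha(z_n)$ is a homogeneous system of parameters of the polynomial ring $E_q$, which is therefore free of finite rank over $B_q$. This proves \eqref{eq:claim}.

\medskip\noindent{\sf Step 3. Descending induction on subgroups.}
We construct $B$-linear maps $\rho_Q:X_Q\to\kk[\Sigma_Q]$, for all $Q\le P$, such that
\begin{enumerate}
\item[(i)] for $Q\le Q'$, the maps $\rho_Q$ and $\rho_{Q'}$ commute with the restrictions $X_Q\to X_{Q'}$ and $\kk[\Sigma_Q]\to\kk[\Sigma_{Q'}]$;
\item[(ii)] $\rho_{gQg^{-1}}=g\rho_Qg^{-1}$ for all $g\in P$;
\item[(iii)] $\rho_Q$ followed by restriction to $\Sigma'_Q$ is $\ev$.
\end{enumerate}
For the trivial subgroup, this gives the map $\rho$ required in \eqref{eq:rho}.

Fix $Q$, and suppose that the maps are defined for all subgroups of larger order. Put
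\[
\Omega:=\Sigma'_Q\cup\bigcup_{Q<Q'\le P}\Sigma_{Q'}.
\]
An element $f\in X_Q$ gives an element $\ev(f)$ of $\kk[\Sigma'_Q]$. For each $Q'>Q$, restricting $f$ and applying $\rho_{Q'}$ gives an element of $\kk[\Sigma_{Q'}]$. These elements agree on $\Sigma_{Q'}\cap\Sigma_{Q''}=\Sigma_{\langle Q',Q''\rangle}$ by (i), and on $\Sigma_{Q'}\cap\Sigma'_Q=\Sigma'_{Q'}$ by (iii). Lemma~\ref{lem:glue} yields a $B_q$-linear map $X_Q\to\kk[\Omega]$.

Let $W$ be the normalizer of $Q$ in $P$, modulo $Q$. Since $Q$ acts trivially on $\Sigma_Q$, the group $W$ acts on $X_Q$, $\kk[\Sigma_Q]$ and $\kk[\Omega]$. By (ii), the map just constructed is $W$-equivariant.

The kernel of $\kk[\Sigma_Q]\to\kk[\Omega]$ has as a basis the monomials whose support is a face of $\Sigma_Q$ outside $\Omega$. Such a face is a chain that contains $[n]$ and whose stabilizer in $P$ is exactly $Q$. Here we use that a permutation stabilizing a chain stabilizes each of its members. So $W$ permutes this basis freely, and each graded piece of the kernel is a free $\kk W$-module.

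By \eqref{eq:claim} and Lemma~\ref{lem:mcm} with $R=B_q$, the map $X_Q\to\kk[\Omega]$ lifts to a $W$-equivariant $B_q$-linear map $\rho_Q:X_Q\to\kk[\Sigma_Q]$. It satisfies (i) and (iii) by construction. Make this choice for one subgroup in each conjugacy class, and define the other maps by (ii). They are well defined by $W$-equivariance, and they inherit (i) and (iii) by conjugation. This completes the induction.
\end{proof}

\section{The obstruction}\label{sec:obstruction}

To separate the two modules when $G$ is not tame, we compare the associated primes of their Brauer quotients. See \cite{Broue} for this construction on permutation modules.

\begin{proof}[Proof of Theorem~\ref{thm:iso} for non-tame $G$]
Let $g\in G$ act as a $p$-cycle on a monochromatic face $F^0$ with $p+1$ vertices. Replacing $g$ by a power with exponent prime to $p$, we may assume that $Q:=\langle g\rangle$ is a $p$-group. For an $A[Q]$-module $L$, define the $A$-module
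\[
\Br(L):=L^Q\big/(1+g+\dots+g^{p-1})L^{\langle g^p\rangle}.
\]
Its isomorphism type depends only on that of the ungraded $A[Q]$-module $L$. If $Q$ permutes a $\kk$-basis of $L$, then $L^Q$ is spanned by the orbit sums, and the denominator is spanned by the sums over orbits of size greater than one. So an invariant vanishes in $\Br(L)$ exactly when it involves no $Q$-fixed basis element.

The $A$-module $\Br(\kk[\Sd_\kappa\Delta])$ is $\N^D$-graded. Its associated primes are then $\N^D$-graded \cite[Prop.~8.11]{MS}, so each is generated by a set of variables $z_{c,j}$. We will find an associated prime of $\Br(\kk[\Delta])$ that is not of this form.

Choose a face $F\ge F^0$ that is maximal among $Q$-stable faces. Let $O_1,\dots,O_s$ be the $Q$-orbits on $V(F)$. Define a ring map
\[
\pi:\kk[\overline F]\to\kk[u_1,\dots,u_s],\qquad x_v\mapsto u_i\ \text{ for }v\in O_i.
\]
It kills the sum over any nontrivial orbit of monomials, and it sends distinct fixed monomials to distinct monomials. So an invariant polynomial lies in $\ker\pi$ exactly when it involves no fixed monomial. For $a\in A$, write $a_F:=a\cdot1\in\kk[\overline F]$, and consider the prime ideal
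\[
\mathfrak p:=\{a\in A:\pi(a_F)=0\}.
\]

We claim that $\mathfrak p$ is the annihilator of the class of $y_F$ in $\Br(\kk[\Delta])$. The element $ay_F$ restricts to zero on every face that is not above $F$, so it involves only standard monomials with top face $\ge F$. A fixed standard monomial has a $Q$-stable top face. By the maximality of $F$, the fixed standard monomials in $ay_F$ therefore have top face $F$. They correspond to the fixed monomials in the restriction $a_F\prod_{v\in V(F)}x_v$. There are none exactly when $a\in\mathfrak p$, which proves the claim.

Since $A/\mathfrak p$ embeds in $\kk[u_1,\dots,u_s]$, it has dimension at most $s$. It thus suffices to show that more than $s$ of the variables $z_{c,j}$ lie outside $\mathfrak p$. Each $\#O_i$ is a power of $p$, so for each color $c$,
\[
1+\sum_{j}\pi\bigl((z_{c,j})_F\bigr)T^j
=\prod_{O_i\subseteq V(F_c)}(1+u_iT)^{\#O_i}
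=\prod_{O_i\subseteq V(F_c)}\bigl(1+(u_iT)^{\#O_i}\bigr).
\]
Hence $z_{c,j}\notin\mathfrak p$ exactly when $j$ is the size of a nonempty union of orbits of color $c$. If these orbits have sizes $q_1\le\dots\le q_\ell$, the partial sums $q_1+\dots+q_i$ give $\ell$ such values of $j$. If $q_1<q_\ell$, then $q_2+\dots+q_\ell$ is one more, since it lies strictly between the last two partial sums. This happens for the color of $F^0$, which has orbits of sizes $1$ and $p$. Summing over the colors gives more than $s$ variables outside $\mathfrak p$.
\end{proof}

\begin{cor}\label{cor:simplex}
Let $p>0$ and $G\le\mathfrak S_n$. The graded $B[G]$-modules $\kk[x_1,\dots,x_n]$ and $\kk[\Sigma]$ are isomorphic if and only if the Sylow $p$-subgroups of $G$ act freely on $[n]$. For $G=\mathfrak S_n$, this holds if and only if $n\le p$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:iso} to the simplex with one color. Here $G$ fails to be tame exactly when some element has both a $p$-cycle and a fixed point. Passing to a power, this happens exactly when some element of order $p$ has a fixed point.
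\end{proof}

\begin{remark}
The case $p=2$ and $G=\mathfrak S_n$ with $n\ge3$ recovers the negative result of Blum-Smith and Marques \cite[Thm.~1.2]{BSM}, who argued with the invariants of the alternating group. On the other hand, the corollary gives an isomorphism for the regular action of any finite group, in every characteristic. Taking invariants then identifies $\kk[x_1,\dots,x_n]^G$, as a module over the symmetric polynomials, with the ring $\kk[\Sigma]^G$ used by Garsia and Stanton \cite{GS}.
\end{remark}

\section{Tor as a representation}\label{sec:tor}

Take $r=1$ and $p>0$. Adams and Reiner \cite[\S6]{AR} left open whether $\Tor^A_m(\kk[\Delta],\kk)_j$ is always a $\kk G$-subquotient of $\Tor^A_m(\kk[\Sd\Delta],\kk)_j$. By Theorem~\ref{thm:hochster} the two have equal dimension, so this asks whether they are isomorphic. They are if $\dim\Delta<p$, since $G$ is then tame. That bound is sharp.

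\begin{prop}\label{prop:tor}
For every $p>0$, there is a simplicial poset $\Delta$ of dimension $p$, and a cyclic group $G$ of its automorphisms, such that
\[
\Tor_0^A(\kk[\Delta],\kk)_{p+1}\not\cong\Tor_0^A(\kk[\Sd\Delta],\kk)_{p+1}
\quad\text{as $\kk G$-modules.}
\]
\end{prop}

\begin{proof}
Put $n=p+1$, so that $A=B$, and write $A_+=(z_1,\dots,z_n)$. Form $\Delta$ from $p+1$ copies of the simplex on $[n]$, by identifying corresponding faces with at most $p-1$ vertices. Let $G=Q\times C$. Here $Q$ is generated by the cycle $(1\,2\cdots p)$ acting on each copy, and $C$, of order $p+1$, permutes the copies cyclically.

Let $I\subset M$ be spanned by the monomials involving at least $p$ variables. Let $J\subset N$ be spanned by the monomials involving a subset of size at least $p$. By Lemma~\ref{lem:glue},
\[
\kk[\Delta]=\{(f_0,\dots,f_p)\in M^{p+1}:f_i-f_j\in I\text{ for all }i,j\}.
\]
Since $\#C=1$ in $\kk$, the element $1-\sum_{h\in C}h$ is a central idempotent of $\kk G$. Its image on $\kk[\Delta]$ consists of the tuples with sum zero. All entries of such a tuple lie in $I$, so the image is $I^{\oplus p}$ as an $A[Q]$-module. Likewise, its image on $\kk[\Sd\Delta]$ is $J^{\oplus p}$. It therefore suffices to show that $(I/A_+I)_{p+1}$ is a free $\kk Q$-module, while $(J/A_+J)_{p+1}$ has a trivial direct summand.

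The module $J/A_+J$ is $\N^D$-graded. Its component in the degree of $z_n$ is spanned by the variable of the vertex $[n]$, which is not in $A_+J$ because $J_0=0$. This is the trivial summand.

As $I$ vanishes below degree $p$, we have $(I/A_+I)_{p+1}=I_{p+1}/z_1I_p$. The space $I_p$ has basis $m_j:=x_1\cdots x_n/x_j$ for $j\in[n]$. The space $I_{p+1}$ has a basis consisting of $x_1\cdots x_n$ and the monomials $x_im_j$ with $i\ne j$, and $Q$ permutes the latter freely. The element
\[
z_1m_n=x_1\cdots x_n+\sum_{i\ne n}x_im_n
\]
is $Q$-invariant. So $I_{p+1}/\kk z_1m_n$ is isomorphic to the span of the $x_im_j$, and is free. Multiplication by $z_1$ is injective, so the images of $z_1m_1,\dots,z_1m_p$ span a free submodule of it. Free $\kk Q$-modules are injective, and projective $\kk Q$-modules are free. Hence the quotient $I_{p+1}/z_1I_p$ is free.
\end{proof}

\end{document}
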